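\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAA}{Theorem A${}^\prime$}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[A short proof of the gap theorem]{A short proof of the gap theorem for stable commutator length in word-hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Calegari and Fujiwara that stable commutator length in a word-hyperbolic group has a gap depending only on the hyperbolicity constant and the number of generators. We prove the strong form, which provides separating quasimorphisms, with explicit constants. The quasimorphisms measure nested families of slabs separating two points, and their defect is bounded directly from Gromov's four-point inequality.

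The same construction shows, without a geodesic flow space, that the first accumulation point of stable commutator length in a non-elementary torsion-free word-hyperbolic group is at least $1/6$. This improves the bound $1/12$ of Calegari and Fujiwara, and is optimal.
\end{abstract}

\maketitle

\section{Introduction}

For an element $g$ of a group $G$, write $\cl(g)$ for the smallest number of commutators with product $g$, or $\infty$ if $g\notin[G,G]$. The {\em stable commutator length} of $g$ is $\scl(g)=\liminf_{n}\cl(g^n)/n$. It vanishes if some positive power of $g$ is conjugate to its own inverse. When there is no such power we call $g$ {\em chiral}; this is the ``no mirror condition'' of \cite{CF}. Chiral elements have infinite order.

Extending work of Calegari on hyperbolic manifolds \cite{Cal_length}, Calegari and Fujiwara \cite{CF} proved that $\scl$ is uniformly bounded away from zero on the chiral elements of a word-hyperbolic group. They gave two proofs. The first straightens surfaces in Mineyev's flow space \cite{Mineyev}, and also leads to a universal bound on the first accumulation point of $\scl$. The second builds quasimorphisms, and gives a stronger form of the gap theorem.

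The model for these quasimorphisms is due to Brooks \cite{Brooks}: in a tree, count the copies of a segment along a geodesic, and subtract the copies that run backwards. In a hyperbolic space one would like to count copies {\em near} a geodesic, but the meaning of ``near'' deteriorates on passing from one side of a triangle to another. Epstein and Fujiwara \cite{EF,Fujiwara} get around this by optimizing over all paths. They show that optimal paths are quasigeodesics, and then estimate the defect using the Morse lemma. This is the theory invoked in \cite{CF}, along with the theorem that a bounded power of each element of infinite order preserves a geodesic. It also underlies the recent treatment in \cite{KTT}. Bestvina, Bromberg and Fujiwara \cite{BBF} instead use projection complexes to pass to an action on a quasi-tree, and count there.

\medskip

We count something else. A segment defines a height function on the whole space, and the region between two heights is a {\em slab}. We ask for the greatest total width of a nested family of slabs separating $x$ from $y$, where a fixed toll is charged for each slab. No path from $x$ to $y$ enters the definition. A family can be cut at any point for the price of one toll, and two families can be joined by the four-point inequality. These two observations (Lemma~\ref{cut_join}) take the place of the theory of optimal paths. The resulting estimate is precise enough to take the place of the flow space too.

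Nested walls have been used before. Fern\'os, Forester and Tao \cite{FFT} build quasimorphisms from nested half-spaces in cube complexes, extending results of Clay, Forester and Louwsma \cite{CFL} for trees. Our slabs are close relatives of the curtains of Petyt, Spriano and Zalloum \cite{PSZ} (see also \cite{PZ}, which has an appendix on quasimorphisms) and of Bowditch's annuli \cite{Bowditch}. What we add is the oriented count with a toll, and its defect estimate. The cancellation at the center of a triangle is Brooks's, and the pigeonhole argument in \S\ref{gap_section} is adapted from \cite{CF}.

\subsection{Statement of results}

Throughout, $G$ is a group whose Cayley graph $X$ for a finite symmetric generating set $S$ is $\delta$-hyperbolic in the sense of \S\ref{spaces}. We enlarge $\delta$ to a positive integer and put
$$M=(|S|+1)^{12\delta}.$$
Translation length in $X$ is denoted by $\tau$, and the defect of a quasimorphism by $D$.

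After collecting background in \S\ref{background} and constructing quasimorphisms in \S\ref{counting}, we prove in \S\ref{gap_section} both versions of the Gap Theorem. They are lettered as in \cite{CF}.

\begin{thmA}[Gap Theorem, weak version]
Every chiral $a\in G$ has $\scl(a)\ge 1/(108M)$.
\end{thmA}

\begin{thmAA}[Gap Theorem, strong version]
For every chiral $a\in G$ there is a homogeneous quasimorphism $h$ with $h(a)=1$ and $D(h)\le 54M$.

Suppose in addition that $\{a_i\}$ is a family of elements with $\tau(a_i)\le T$, and that no nonzero power of $a$ is conjugate to a nonzero power of any $a_i$. Then there is a homogeneous quasimorphism $h$ with $h(a)=1$, with $h(a_i)=0$ for all $i$, and with $D(h)\le 54(T+1)M$.
\end{thmAA}

The last bound is linear in $T$; the proof in \cite{CF} gives an exponential one.

\medskip

In \S\ref{accumulation} we study the first accumulation point $\delta_\infty$ of $\scl$. As in \cite{CF}, values are counted with multiplicity, so $\delta_\infty$ is the infimum of the $r$ for which infinitely many conjugacy classes have $\scl\le r$.

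\begin{thmB}[Accumulation Theorem]
If $G$ is torsion-free and non-elementary, then $1/6\le\delta_\infty\le 1/2$.
\end{thmB}

Calegari and Fujiwara obtained the lower bound $1/12$ and asked whether it could be raised to $1/4$. Example~\ref{sharp} has $\delta_\infty=1/6$, so it cannot. Their paper also has companion theorems for mapping class groups and amalgams, which we do not discuss.

\section{Background material}\label{background}

The two lemmas in this section are standard. We include proofs in order to fix the constants.

\subsection{$\delta$-hyperbolic spaces}\label{spaces}

Write $(x|y)_z=\frac12\bigl(d(x,z)+d(y,z)-d(x,y)\bigr)\ge0$ for the Gromov product. We take {\em $\delta$-hyperbolic} to mean that triangles are thin: on any geodesics $[z,x]$ and $[z,y]$, the points at distance $t\le(x|y)_z$ from $z$ are at most $\delta$ apart. The other usual definitions agree with this one after changing $\delta$ in a way that depends only on $\delta$ \cite[III.H.1]{BH}. Thinness gives the four-point inequality
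\begin{equation}\label{four}
(x|y)_z\ge\min\{(x|u)_z,(u|y)_z\}-\delta .
\end{equation}
It also gives every triangle a {\em center}, meaning a point $z$ within $\delta$ of all three sides. Then $(x|y)_z\le\delta$ for each side $[x,y]$.

For $p,q\in X$ define the {\em height function} $f_{pq}(x)=\frac12\bigl(d(x,p)-d(x,q)\bigr)$. It is $1$-Lipschitz and increases at unit speed along $[p,q]$. Expanding the definitions gives
\begin{equation}\label{height}
f_{pq}(y)-f_{pq}(x)=(y|q)_x-(y|p)_x .
\end{equation}

All geodesics are oriented and have unit speed. Two geodesics $L,L'$ {\em overlap for length $\lambda$} if, after shifting parameters, $d(L(t),L'(t))\le2\delta$ for $0\le t\le\lambda$. Orientation matters here; we write $\bar L(t)=L(-t)$ for the reverse of $L$.

\begin{lemma}\label{overlap}
If $f_{pq}(y)-f_{pq}(x)\ge\lambda+\delta$ with $\lambda>0$, then any geodesics $[p,q]$ and $[x,y]$ overlap for length $\lambda$.
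\end{lemma}

\begin{proof}
By \eqref{height} and \eqref{four},
$$(y|q)_x-\lambda\ge(y|p)_x+\delta\ge\min\{(y|q)_x,(p|q)_x\},$$
so $(y|q)_x\ge(p|q)_x+\lambda$. Consider the part of $[x,q]$ whose distance from $x$ lies between $(p|q)_x$ and $(y|q)_x$. By thinness at $x$, the geodesic $[x,y]$ follows it synchronously within $\delta$. By thinness at $q$ so does $[p,q]$, since $d(x,q)-(p|q)_x=(x|p)_q$.
\end{proof}

\subsection{Axes}

The translation length of $a\in G$ is $\tau(a)=\lim_n d(1,a^n)/n$. We use the following textbook fact \cite[III.$\Gamma$.3.10, III.H.1.7, III.H.3.2]{BH}. If $a$ has infinite order, then $\tau(a)>0$, and $\langle a\rangle$ lies at finite Hausdorff distance from a geodesic line $L:\R\to X$ whose two ideal endpoints are fixed by $a$. We need no bound on this distance. Orient $L$ so that the positive powers of $a$ tend to its positive end, and call it an {\em axis} of $a$. It need not be invariant. Note that $gL$ is an axis of $gag^{-1}$, and $\bar L$ is an axis of $a^{-1}$.

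\begin{lemma}\label{axis}
If $L$ is an axis of $a$, then $d\bigl(a^kL(t),L(t+k\tau(a))\bigr)\le4\delta$ for all $k\in\Z$ and $t\in\R$.
\end{lemma}

\begin{proof}
For $k\ne0$ either $L$ or $\bar L$ is an axis of $a^k$, so we may assume $k=1$. The lines $aL$ and $L$ have the same endpoints, so $B=\sup_t d(aL(t),L(t))$ is finite. By Lemma~\ref{overlap}, the segments $L[-n,n]$ and $aL[-n,n]$ overlap for length $2n-2B-\delta$ when $n$ is large. The relative shift of parameters in this overlap is at most $2B+\delta$. Passing to a limit point $s$ of these shifts gives $d(aL(t),L(t+s))\le2\delta$ for all $t$.

By induction $d(a^nL(0),L(ns))\le2n\delta$. But $a^nL(0)$ stays a bounded distance from the positive half of $L$, so it is within $o(n)$ of $L(n\tau(a))$. Hence $|s-\tau(a)|\le2\delta$.
\end{proof}

\subsection{Quasimorphisms}

A {\em quasimorphism} is a function $h:G\to\R$ whose {\em defect} $D(h)=\sup_{g,g'}|h(gg')-h(g)-h(g')|$ is finite. It is {\em homogeneous} if $h(g^n)=nh(g)$ for all $g\in G$ and $n\in\Z$. In that case it is a class function and vanishes on torsion. For any quasimorphism $\psi$, the {\em homogenization} $g\mapsto\lim_n\psi(g^n)/n$ is a homogeneous quasimorphism of defect at most $2D(\psi)$; see \cite[Corollary~2.59]{Cal_scl}.

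\begin{theorem}[Bavard \cite{Bavard}]\label{bavard}
If $\scl(a)$ is finite, it is the least $r\ge0$ such that $|h(a)|\le2rD(h)$ for all homogeneous quasimorphisms $h$.
\end{theorem}

Our lower bounds use only the elementary half, $|h(a)|\le2\scl(a)D(h)$.

\section{Counting functions}\label{counting}

Fix a geodesic line $L$ in $X$ and a {\em toll} $W\ge3\delta$.

\begin{definition}
A {\em slab} is a triple $(f,s,t)$, where $s<t$ and $f=f_{pq}$ for some positively oriented segment $[p,q]$ of a $G$-translate of $L$. Its {\em width} is $t-s$. A point $u$ is {\em below} the slab if $f(u)\le s$, {\em above} it if $f(u)\ge t$, and {\em inside} it otherwise.

A {\em stack from $x$ to $y$} is a finite, possibly empty, sequence of slabs $\sigma_1,\dots,\sigma_n$ such that
\begin{enumerate}
\item $x$ is below every $\sigma_i$, and $y$ is above every $\sigma_i$;
\item whenever $i<j$, each point of $X$ is above $\sigma_i$ or below $\sigma_j$.
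\end{enumerate}
Its {\em value} is $\sum_i(\operatorname{width}(\sigma_i)-W)$. Let $c(x,y)$ be the supremum of the values of all stacks from $x$ to $y$.
\end{definition}

The function $c$ is $G$-invariant. No point is inside two slabs of a stack, and a geodesic from $x$ to $y$ spends time at least $\operatorname{width}(\sigma_i)$ inside $\sigma_i$. Thus
\begin{equation}\label{finite}
0\le c(x,y)\le d(x,y).
\end{equation}
A stack remains a stack if we delete a slab, narrow a slab, or split a slab $(f,s,t)$ into $(f,s,r)$ and $(f,r,t)$.

\begin{lemma}[Cutting and joining]\label{cut_join}
If $(x|y)_z\le\delta$, then
$$-6\delta\le c(x,y)-c(x,z)-c(z,y)\le W.$$
\end{lemma}

\begin{proof}
Take a stack from $x$ to $y$. If $z$ is inside one of its slabs, split that slab at the height of $z$, which lowers the value by $W$. Now the slabs that $z$ is above form a stack from $x$ to $z$, and the others form a stack from $z$ to $y$. This proves the upper bound.

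For the lower bound, take a stack from $x$ to $z$ and a stack from $z$ to $y$. Delete all slabs of width at most $W$, which does not decrease the values. Lower the top of the last slab of the first stack by $3\delta$, and raise the bottom of the first slab of the second stack by $3\delta$, leaving an empty stack alone. This costs at most $6\delta$. We show that the concatenation is now a stack from $x$ to $y$.

Suppose a point $u$ fails to be above some slab of the first stack. By (2) it fails to be above the last slab, and so does $x$. If $f_{pq}$ is the height function of that slab, then $f_{pq}(u)$ and $f_{pq}(x)$ are both less than $f_{pq}(z)-3\delta$. By \eqref{height}, both $(u|p)_z$ and $(x|p)_z$ exceed $3\delta$. So \eqref{four} gives the first of the implications
\begin{align*}
u\text{ fails to be above some slab of the first stack}&\ \Longrightarrow\ (x|u)_z>2\delta,\\
u\text{ fails to be below some slab of the second stack}&\ \Longrightarrow\ (u|y)_z>2\delta.
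\end{align*}
The second is symmetric, with $q$ in place of $p$. Since $(x|y)_z\le\delta$, the first failure cannot occur for $u=y$, nor the second for $u=x$. This is condition (1). By \eqref{four}, the two failures cannot occur for the same $u$. This is condition (2).
\end{proof}

\begin{prop}\label{main}
Let $L$ be an axis of $a$, and let $\lambda\ge2\delta$. Suppose that no translate of $L$ overlaps $\bar L$ for length $\lambda$. Then there is a homogeneous quasimorphism $h$ with
$$h(a)=\tau(a),\qquad D(h)\le6\lambda+42\delta .$$
Moreover, $h(b)=0$ whenever $b$ has an axis $L'$ such that no translate of $L$ overlaps $L'$ or $\bar L'$ for length $\lambda$.
\end{prop}

\begin{proof}
Take $W=\lambda+\delta$ and put $\phi(x,y)=c(x,y)-c(y,x)$. Let $z$ be a center of a triangle with vertices $x,y,w$. Lemma~\ref{cut_join} gives $|\phi(x,y)-\phi(x,z)-\phi(z,y)|\le W+6\delta$, and likewise for the other two sides. When we sum over the three sides, the terms involving $z$ cancel by antisymmetry. Hence
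\begin{equation}\label{triangle}
|\phi(x,y)+\phi(y,w)+\phi(w,x)|\le3\lambda+21\delta .
\end{equation}
Taking $(x,y,w)=(1,g,gg')$ shows that $g\mapsto\phi(1,g)$ is a quasimorphism of defect at most $3\lambda+21\delta$. Let $h$ be its homogenization.

By \eqref{finite} and \eqref{triangle}, moving the arguments of $\phi$ a bounded distance changes it by a bounded amount. So if $L'$ is an axis of $b$, Lemma~\ref{axis} gives
$$h(b)=\lim_{n\to\infty}\frac1n\,\phi\bigl(L'(0),L'(n\tau(b))\bigr).$$
If $c(x,y)>0$, then some slab of width greater than $W$ has $x$ below it and $y$ above it. By Lemma~\ref{overlap}, a translate of $L$ then overlaps $[x,y]$ for length $\lambda$. This proves the assertion about $h(b)$, and shows that $c(L(t),L(0))=0$ for $t>0$. Finally, $t-W\le c(L(0),L(t))\le t$, where the lower bound comes from a single slab of width $t$ with $[p,q]=L[0,t]$. Thus $h(a)=\tau(a)$.
\end{proof}

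\begin{remark}
Lemma~\ref{cut_join} and the estimate \eqref{triangle} hold for any isometric action on a geodesic $\delta$-hyperbolic space, proper or not.
\end{remark}

\section{The Gap Theorem}\label{gap_section}

It remains to bound the overlaps of axes. The first part of Theorem~A${}^\prime$ is the second part with the empty family and $T=0$, so we restate the theorem as follows.

\begin{thmAA}[Gap Theorem, strong version]
Let $a$ be chiral, and let $\{a_i\}$ be a family with $\tau(a_i)\le T$ such that no nonzero power of $a$ is conjugate to a nonzero power of any $a_i$. Then some homogeneous quasimorphism of defect at most $54(T+1)M$ takes the value $1$ on $a$ and vanishes on every $a_i$.
\end{thmAA}

\begin{proof}
A ball of radius $12\delta$ about a vertex contains at most $M$ vertices. Since $G$ acts freely on vertices and every point is within $1/2$ of a vertex,
\begin{equation}\label{proper}
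\#\{g\in G : d(gx,y)\le11\delta\}\le M\qquad\text{for all }x,y\in X .
\end{equation}
Let $L$ be an axis of $a$ and write $\tau=\tau(a)$. Then $M\tau>\delta$, for otherwise the $M+1$ elements $1,a,\dots,a^M$ would each move $L(0)$ by at most $5\delta$, by Lemma~\ref{axis}. Put $K=\lfloor T\rfloor+1$ and $\lambda=KM\tau+\delta$, so that $\lambda\ge2\delta$.

\begin{claim}
Suppose $L$ overlaps an axis $L'$ of $b$ for length $\lambda$. If $\tau(b)=\tau$, then $a^n=b^n$ for some $n>0$. If $\tau(b)\le T$, then $a^n\in\langle b\rangle$ for some $n>0$.
\end{claim}

To prove this, shift parameters so that the overlap starts at time $0$ on both lines. For $0\le j\le KM$ write $j\tau=k_j\tau(b)+r_j$, with $k_j\in\Z$ and $0\le r_j<\tau(b)$. Comparing $a^jL(0)$ with $L(j\tau)$, and $b^{k_j}L'(r_j)$ with $L'(j\tau)$, Lemma~\ref{axis} gives
$$d\bigl(b^{-k_j}a^jL(0),L'(r_j)\bigr)\le4\delta+2\delta+4\delta .$$
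If $\tau(b)=\tau$, then $k_j=j$ and $r_j=0$. So in both cases every $r_j$ lies in $[0,K)$, and there are $M+1$ indices $j$ for which $r_j$ has the same integer part $m$. For these indices $b^{-k_j}a^j$ carries $L(0)$ to within $11\delta$ of $L'(m)$. By \eqref{proper}, two of these elements coincide. Thus $a^{j'-j}=b^{k_{j'}-k_j}$ for some $j<j'$, which proves the claim.

\medskip

If $gL$ overlapped $\bar L$ for length $\lambda$, the claim applied to $b=g^{-1}a^{-1}g$ would show that $a$ is not chiral. If $gL$ overlapped an axis of $a_i^{\pm1}$ for length $\lambda$, the claim applied to $b=g^{-1}a_i^{\pm1}g$ would make some $a^n\ne1$ conjugate to a power of $a_i$. So Proposition~\ref{main} gives a homogeneous quasimorphism $h$ with $h(a)=\tau$ that vanishes on every $a_i$ of infinite order. It vanishes on the others by homogeneity. Finally,
$$D(h/\tau)\le6KM+48\delta/\tau\le54KM\le54(T+1)M,$$
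so $h/\tau$ is the required quasimorphism.
\end{proof}

Theorem A follows from the case of the empty family and Theorem~\ref{bavard}.

\section{First accumulation point}\label{accumulation}

When $G$ is torsion-free, an axis can overlap a reversed translate of itself for little more than half a period. Feeding this into Proposition~\ref{main} gives the universal bound.

\begin{thmB}[Accumulation Theorem]
If $G$ is torsion-free and non-elementary, then $1/6\le\delta_\infty\le 1/2$.
\end{thmB}

\begin{proof}
The centralizer of a nontrivial element is virtually cyclic \cite[III.$\Gamma$.3.10]{BH} and torsion-free, hence infinite cyclic. So each element of $G$ has at most one square root. It follows that there is a constant $R>0$ such that, for all $g\in G$ and $x\in X$,
\begin{equation}\label{roots}
d(x,g^2x)\le12\delta\ \Longrightarrow\ d(x,gx)<R .
\end{equation}
Indeed, after conjugating $g$ we may assume $d(x,1)\le1/2$. There are then finitely many possibilities for $g^2$, and hence for $g$.

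Let $a\ne1$ have axis $L$ and translation length $\tau$, and put $\lambda=\tau/2+R+6\delta$. Suppose that $gL$ overlaps $\bar L$ for length $\lambda$. After shifting the parameter of $L$, there is $v\in\R$ with $d(gL(t),L(v-t))\le2\delta$ for $0\le t\le\lambda$. Replace $g$ by $a^kg$ and $v$ by $v+k\tau$, choosing $k$ so that the new $v$ satisfies $|v-\lambda|\le\tau/2$. By Lemma~\ref{axis},
$$d(gL(t),L(v-t))\le6\delta\qquad\text{for }0\le t\le\lambda .$$
The interval $[0,\lambda]\cap[v-\lambda,v]$ has length at least $R+6\delta$, and $t\mapsto v-t$ exchanges its endpoints. The corresponding points $x,y$ of $L$ satisfy $d(gx,y)\le6\delta$ and $d(gy,x)\le6\delta$. Hence $d(x,g^2x)\le12\delta$ and $d(x,gx)\ge R$, contradicting \eqref{roots}.

So Proposition~\ref{main} applies with this $\lambda$, and Theorem~\ref{bavard} gives
$$\scl(a)\ge\frac{\tau}{6\tau+12R+156\delta}.$$
By Lemma~\ref{axis}, $a$ is conjugate to an element of word length at most $\tau+4\delta+1$. So only finitely many conjugacy classes have translation length below any given bound, and therefore $\delta_\infty\ge1/6$.

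The upper bound is proved as in \cite{CF}. A non-elementary hyperbolic group contains a quasi-isometrically embedded free group $\langle u,w\rangle$ of rank two \cite{Gromov}. The commutators $[u,w^n]$ then have unbounded translation length, so they lie in infinitely many conjugacy classes. Each has $\scl\le1/2$ by Theorem~\ref{bavard}, since a homogeneous quasimorphism is bounded on commutators by its defect.
\end{proof}

\begin{remark}
For free groups the constant $1/6$ goes back to Culler \cite{Culler}. Uniqueness of roots is also used in \cite{CF}, in a preliminary argument giving $1/24$.
\end{remark}

Nonabelian free groups have $\delta_\infty=1/2$, by Duncan and Howie \cite{DH}. We finish by showing that the lower bound is also attained. Nothing above depends on this example.

\begin{example}\label{sharp}
By Ivanov and Schupp \cite[Theorem~3]{IS}, the group $\langle x,y\mid x^2y^jxy^k\rangle$ is hyperbolic when $0<j<k$ and $k\ne2j$. Take
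$$G=\langle x,y\mid x^2yxy^3\rangle .$$
The relator is not a proper power, so $G$ is torsion-free \cite[IV.5.2]{LS}. Let $a_n=[x,y^n]=xy^nx^{-1}y^{-n}$. The identity $[uv,w]=u[v,w]u^{-1}[u,w]$ expands $1=[x^2yxy^3,y^n]$ as a product of three conjugates of $a_n$. So $3|h(a_n)|\le D(h)$ for every homogeneous quasimorphism $h$, and $\scl(a_n)\le1/6$ by Theorem~\ref{bavard}. (This is a case of the bound for generalized torsion in \cite[Theorem~2.4]{IMT}.)

To tell the $a_n$ apart, let $\theta\in(-2,-1)$ be a root of $\theta^5+\theta^4+1$. The maps $x(t)=\theta^4t+1$ and $y(t)=\theta^{-3}t$ satisfy the relation, so they define an action of $G$ on $\R$. The element $a_n$ acts as translation by $1-\theta^{-3n}$, and conjugation multiplies this number by an integer power of $\theta$. These numbers are distinct and tend to $1$, so the $a_n$ with $n$ large are pairwise non-conjugate. In particular $G$ is not cyclic, hence is non-elementary, and $\delta_\infty=1/6$.
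\end{example}

\end{document}
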